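\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pE}{p_{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{Expectation thresholds in randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold for a spanning subgraph of $G(n,p)$ can exceed its expectation threshold $\pE$ by a logarithmic factor.
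We show that, for graphs of bounded degree, adding any dense graph removes this factor.
If $H$ is an $n$-vertex graph of bounded maximum degree and $G$ has $\Omega(n^2)$ edges, then with high probability $G\cup G(n,p)$ contains $H$ once $p\ge C\max\{\pE(H),\log n/n\}$. If $G$ has linear minimum degree, then $p\ge C\pE(H)$ suffices.
We prove the same for a large class of hypergraphs, and so determine the perturbed threshold of $F$-factors for every $k$-uniform hypergraph $F$.
This strengthens results of Han, Im, Wang and Zhang, solves a problem left open by them, and extends the theorems of Chang, Han, Kohayakawa, Morris and Mota and of Chang, Han, Morris and Sun.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph, where $k\ge2$.
The random $k$-graph $G^{(k)}(n,p)$ has $n$ vertices and contains each $k$-set independently with probability $\min\{p,1\}$. For $k=2$ we write $G(n,p)$.
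An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.
This paper asks how large $p$ must be for the union of $G^{(k)}(n,p)$ and an arbitrary dense $k$-graph to contain a given $k$-graph $H$ of bounded degree.
We assume that $H$ has at least one edge and exactly $n$ vertices, some of which may be isolated.
We write $\Delta(H)$ and $\delta_1(H)$ for the largest and the smallest number of edges at a vertex, and $v_H$ and $e_H$ for the numbers of vertices and edges.

\subsection{Thresholds and expectation thresholds}
The \emph{expectation threshold} $\pE(H)$ is the least $p$ for which every subgraph of $H$ has at least one copy in $G^{(k)}(n,p)$ in expectation.
By Markov's inequality, $H$ is unlikely to appear when $p=o(\pE(H))$.
Kahn and Kalai~\cite{KK} conjectured that $p=O(\pE(H)\log n)$ suffices for every graph $H$.
Abstract versions of this conjecture were proved in~\cite{FKNP,PP}. For the graph version, see~\cite{Tran} and the proof announced in~\cite{OAI}.
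The logarithm is needed for perfect matchings, and a fractional power of it is needed for clique factors~\cite{JKV}.

Two density parameters will be used:
\[
m(H)=\max_{F\subseteq H,\ v_F\ge1}\frac{e_F}{v_F},\qquad
m_1(H)=\max_{F\subseteq H,\ v_F\ge2}\frac{e_F}{v_F-1}.
\]
If $H$ has bounded degree, then $n^{-1/m(H)}\le\pE(H)=O(n^{-1/m_1(H)})$ (Lemma~\ref{lem:pE}).

\subsection{Randomly perturbed $k$-graphs}
Bohman, Frieze and Martin~\cite{BFM} proved that $G\cup G(n,C/n)$ is w.h.p.\ Hamiltonian when $G$ has linear minimum degree.
The same saving of a logarithm was later found for bounded degree trees by Krivelevich, Kwan and Sudakov~\cite{KKS}.
Balogh, Treglown and Wagner~\cite{BTW} found it for \emph{$F$-factors}, that is, spanning unions of disjoint copies of a fixed graph $F$.
B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} showed that $p=\omega(n^{-2/(\Delta+1)})$ suffices for any graph of maximum degree $\Delta\ge5$.
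Han, Im, Wang and Zhang then showed that, in the last two results, it is enough for $G$ to have many edges.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{HIWZ}}]\label{thm:old}
Let $\eps>0$ and let $G$ be an $n$-vertex graph with $e_G\ge\eps n^2$.
\begin{enumerate}[$(i)$]
\item If $F$ is a fixed graph containing a cycle, $v_F$ divides $n$ and $p\ge C(F,\eps)n^{-1/m_1(F)}$, then w.h.p.\ $G\cup G(n,p)$ has an $F$-factor.
\item If $\Delta\ge2$, $H$ is an $n$-vertex graph with $\Delta(H)\le\Delta$ and $p\ge C(\Delta,\eps)n^{-2/(\Delta+1)}$, then w.h.p.\ $G\cup G(n,p)$ contains $H$.
\end{enumerate}
\end{theorem}

Less is known for $k\ge3$, even under degree conditions.
Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM} proved that $p\ge Cn^{-1/m_1(F)}$ gives an $F$-factor if $\delta_1(G)\ge\eps n^{k-1}$ and some vertex of $F$ has a $(k-1)$-partite link.
Very recently, Chang, Han, Morris and Sun~\cite{CHMS} treated the clique $F=K_t^{(k)}$ when $k=3$, when $t$ is large in terms of $k$, and in four further cases. They assume that $G$ has linear minimum codegree.
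The problem for general $F$ is recorded as open in~\cite[Section 7]{HIWZ}.

\subsection{Main results}
Our first result shows that the saving of a logarithm does not depend on the shape of $H$.

\begin{theorem}\label{thm:graph}
For all $\Delta\in\mathbb N$ and $\eps>0$ there is $C>0$ with the following property.
Let $G$ and $H$ be $n$-vertex graphs with $\Delta(H)\le\Delta$.
Then w.h.p.\ $G\cup G(n,p)$ contains $H$, provided that
\begin{enumerate}[$(a)$]
\item $e_G\ge\eps n^2$ and $p\ge C\max\{\pE(H),\log n/n\}$, or
\item $\delta_1(G)\ge\eps n$ and $p\ge C\pE(H)$.
\end{enumerate}
\end{theorem}

In particular, $\pE(H)$ may be replaced by $n^{-1/m_1(H)}$.
Since $m_1(H)\le(\Delta+1)/2$, part $(a)$ contains both parts of Theorem~\ref{thm:old}.
Part $(b)$ contains the results of~\cite{BFM,KKS,BTW,BMPP} quoted above.
The term $\log n/n$ is needed in $(a)$ because $G$ may have many isolated vertices.
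Part $(a)$ is also false for $\Delta=\lceil\log n\rceil$; see Section~\ref{sec:conc}.

For hypergraphs we need one extra condition on $p$.

\begin{theorem}\label{thm:hyper}
For all $k\ge2$, $\Delta\in\mathbb N$ and $\eps,\eta>0$ there is $C>0$ with the following property.
Let $G$ and $H$ be $n$-vertex $k$-graphs with $\Delta(H)\le\Delta$, and let $p\ge C\max\{\pE(H),n^{-1/m(H)+\eta}\}$.
Then w.h.p.\ $G\cup G^{(k)}(n,p)$ contains $H$, provided that
\begin{enumerate}[$(a)$]
\item $e_G\ge\eps n^k$ and $p\ge Cn^{1-k}\log n$, or
\item $\delta_1(G)\ge\eps n^{k-1}$.
\end{enumerate}
\end{theorem}

The extra condition costs nothing for factors, so the factor problem is settled in every uniformity.

\begin{corollary}\label{cor:factor}
For every $k$-graph $F$ with $e_F>0$ and every $\eps>0$ there is $C>0$ with the following property.
Let $v_F$ divide $n$, let $G$ be an $n$-vertex $k$-graph, and let $p\ge Cn^{-1/m_1(F)}$.
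Then w.h.p.\ $G\cup G^{(k)}(n,p)$ has an $F$-factor, provided that
\begin{enumerate}[$(a)$]
\item $e_G\ge\eps n^k$ and $m_1(F)>1/(k-1)$, or
\item $\delta_1(G)\ge\eps n^{k-1}$.
\end{enumerate}
\end{corollary}

The condition on $F$ in $(a)$ says that $F$ is not a hyperforest.
For small $\eps$ the bound on $p$ is optimal up to $C$. To see this, let $G$ consist of all edges meeting a set of $n/(2v_F)$ vertices; see~\cite[Section 3]{CHKMM}.

For some $H$ the dense graph saves a power of $n$. Powers of Hamilton cycles are the standard example~\cite{BMPP,HIWZ}.
Our last result gives a general criterion for this, which is local apart from the bound on $m(H)$.

\begin{theorem}\label{thm:poly}
For all $\Delta\in\mathbb N$, $d>1$ and $\eps>0$ there are $M\in\mathbb N$ and $\eta>0$ with the following property.
Let $H$ be an $n$-vertex graph with $\Delta(H)\le\Delta$ and $m(H)\le d$, in which every subgraph $F$ with $2\le v_F\le M$ has $e_F<d(v_F-1)$.
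If $G$ is an $n$-vertex graph with $e_G\ge\eps n^2$ and $p\ge n^{-1/d-\eta}$, then w.h.p.\ $G\cup G(n,p)$ contains $H$.
\end{theorem}

For integers $d\ge2$ this covers the $d$-th power of a Hamilton cycle and all $d$-degenerate graphs of bounded degree.
Work on the degenerate case is announced in~\cite{HIWZ}, and we claim no priority for that case.

The proofs in~\cite{BTW,CHKMM,CHMS}, and that of Theorem~\ref{thm:old}$(i)$, build absorbers for the $k$-graph $F$ at hand.
We instead embed the small subgraphs of $H$ that are responsible for the logarithm first, by a random greedy process. We then show that the remaining edges have polynomially better spread.
Placing a few edges of $H$ in $G$ by a random embedding, and finishing with~\cite{FKNP}, is the method used for Hamilton cycles in~\cite[Sections 5 and 6]{HIWZ}. It builds on the vertex-spread measures of~\cite{PSSS,KMP}.
Uncrossing of densest subgraphs is a standard tool, which also appears in~\cite[Section 3]{HIWZ}.
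In one boundary case we use the switching idea of~\cite{BMPP}.

\section{Notation and Preliminaries}

\subsection{Basic notation}
For $S\subseteq V(H)$, let $e_H(S)$ be the number of edges inside $S$. We call $S$ \emph{connected} if $H[S]$ is connected.
The set $N(x)$ consists of the other vertices that share an edge with $x$, and $N[x]=N(x)\cup\{x\}$. Distances are defined accordingly.
If $\Delta(H)\le\Delta$, then a ball of radius $r$ has at most $(k\Delta)^r$ vertices.
For $\mu\ge0$, the function $f(S)=|S|-\mu e_H(S)$ is submodular:
\begin{equation}\label{eq:sub}
f(S\cup T)+f(S\cap T)\le f(S)+f(T).
\end{equation}
We write $a\ll b$ if $a$ is chosen sufficiently small in terms of $b$, and $n$ is always sufficiently large.
The common vertex set of $G$ and the random $k$-graph is $V$.

\subsection{Small subgraphs}
We use the expectation threshold only through the next lemma.

\begin{lemma}\label{lem:pE}
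Let $H$ be an $n$-vertex $k$-graph with $\Delta(H)\le\Delta$.
\begin{enumerate}[$(i)$]
\item $\pE(H)\le(\ee k\Delta)^kn^{-1/m_1(H)}$.
\item Let $\pE(H)\le q\le1$. Then $n^{|S|}q^{e_H(S)}\ge1$ for all $S$. Moreover, for every $M$ there is $K_0=K_0(k,\Delta,M)$ such that, for all $t>0$, at most $K_0t$ connected sets $S$ with $|S|\le M$ satisfy $n^{|S|}q^{e_H(S)}\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ It suffices to consider subgraphs $F$ without isolated vertices.
If $F$ has $c$ components, then it has at most $n^c(k\Delta)^{v_F}$ automorphisms. Also $e_F\le m_1(H)(v_F-c)$ and $v_F\le ke_F$.
So the expected number of copies of $F$ is at least
\[
n^{v_F-c}p^{e_F}(\ee k\Delta)^{-v_F}\ge\big(pn^{1/m_1(H)}(\ee k\Delta)^{-k}\big)^{e_F}.
\]

$(ii)$ The expected number of copies of $H[S]$ is at most $n^{|S|}q^{e_H(S)}$, which gives the first statement.
Let $F$ be connected, with $v_F\le M$ and $n^{v_F}q^{e_F}\le t$. Take a maximal family of disjoint copies of $F$ in $H$, say with $j$ members.
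Their union has at most $t^j/j!$ copies in expectation, so $j\le\ee t$.
Every copy of $F$ meets this union. Each vertex lies in a bounded number of connected sets of size at most $M$, and there are boundedly many choices of $F$.
\end{proof}

The next lemma is a version of~\cite[Theorems 3.9 and 3.29]{JLR} for dense families of copies.

\begin{lemma}\label{lem:copies}
For every $k$-graph $F$ with $e_F>0$ and every $\beta>0$ there is $c>0$ with the following property.
Let $\mathcal F$ be a family of at least $\beta n^{v_F}$ injections $V(F)\to V$. Suppose that $0<\Psi\le n^{v_{F'}}p^{e_{F'}}$ for all $F'\subseteq F$ with $e_{F'}>0$, and put $\Psi'=\min\{\Psi,n\}$.
Let $\nu$ be the largest number of members of $\mathcal F$ that embed $F$ in $G^{(k)}(n,p)$ and have pairwise disjoint images. Then
\[
(i)\ \ \PP(\nu=0)\le\ee^{-c\Psi},\qquad\qquad (ii)\ \ \PP(\nu<c\Psi')\le4\ee^{-c\Psi'}.
\]
\end{lemma}

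\begin{proof}
Let $X$ count the members of $\mathcal F$ that are embeddings, and put $a=n^{v_F}p^{e_F}$. Then $\EE X\ge\beta a$.
The expected number of ordered pairs of these embeddings, possibly equal, that overlap in a copy of $F'$ is $O(a^2/(n^{v_{F'}}p^{e_{F'}}))$.
Summing over $F'$ with $e_{F'}>0$ and applying Janson's inequality gives $(i)$.

Let $P$ count the ordered pairs whose images intersect. Then $\EE P=O(a^2/\Psi')$.
Tur\'an's theorem gives $\nu\ge X^2/P$ when $X>0$. So $\EE\nu\ge(\EE X)^2/\EE P=\Omega(\Psi')$ by the Cauchy--Schwarz inequality.
Changing one edge changes $\nu$ by at most $1$, and the event $\nu\ge j$ is certified by $je_F$ edges.
Talagrand's inequality~\cite[Theorem 2.29]{JLR} now gives $\PP(\nu\le\EE\nu/2)\le4\ee^{-\Omega(\EE\nu)}$, and $(ii)$ follows.
\end{proof}

\begin{lemma}[Erd\H{o}s and Simonovits~\cite{ES}]\label{lem:sat}
For all $k,s$ and $\eps>0$ there is $\beta>0$ such that, for large $n$, every $k$-partite $k$-graph $Q$ with $v_Q\le s$ has at least $\beta n^{v_Q}$ embeddings in every $k$-graph with $n$ vertices and at least $\eps n^k$ edges.
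\end{lemma}

\subsection{Spreadness}
A random subset $A^*$ of a finite set $\Omega$ is \emph{$q$-spread} if $\PP(A\subseteq A^*)\le q^{|A|}$ for all $A\subseteq\Omega$.

\begin{theorem}[{\cite[Theorem 1.6]{FKNP}}]\label{thm:FKNP}
There is an absolute constant $K$ such that the following holds.
Let $A^*\subseteq\Omega$ be $q$-spread with $|A^*|\le\ell$, and let $p\ge Kq\log\ell$.
Keep each element of $\Omega$ independently with probability $p$.
Then, with probability $1-o(1)$ as $\ell\to\infty$, the kept set contains a member of the support of $A^*$.
\end{theorem}

\section{Bounded degree subgraphs of randomly perturbed $k$-graphs}

\subsection{Outline and proofs of the main results}
The edges of $H$ that we set aside for $G$ will have the following form.

\begin{definition}
An \emph{$(s,\zeta)$-patch} in an $n$-vertex $k$-graph $H$ is a possibly empty $k$-partite subgraph $D$ with $v_D\le\zeta n$ whose components have at most $s$ vertices each.
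We write $H-D$ for $H$ with the edges of $D$ deleted.
\end{definition}

All our theorems follow from the next statement, which is proved in Sections~\ref{sec:blocks} and~\ref{sec:main}.
It is important that $\zeta$ does not depend on $\eta$.

\begin{proposition}\label{prop:main}
For all $k,\Delta,s$ and $\eps>0$ there is $\zeta>0$ such that for every $\eta>0$ there is $C>0$ with the following property.
Let $G$ and $H$ be $n$-vertex $k$-graphs with $\Delta(H)\le\Delta$. Let $D$ be an $(s,\zeta)$-patch in $H$ and put $H_1=H-D$.
Let $q=n^{-\lambda}$ with $0\le\lambda\le k$, and suppose that
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $q\ge\pE(H_1)$;\label{P1}
\item $|S|-\lambda e_{H_1}(S)\ge\eta|S|$ for all $S\subseteq V(H)$.\label{P2}
\end{enumerate}
Then w.h.p.\ $G\cup G^{(k)}(n,Cq)$ contains $H$, provided that
$(a)$ $e_G\ge\eps n^k$ and $q\ge n^{1-k}\log n$, or $(b)$ $\delta_1(G)\ge\eps n^{k-1}$.
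\end{proposition}

For graphs, a suitable patch always exists.

\begin{lemma}\label{lem:patch}
For all $\Delta\in\mathbb N$ and $\zeta\in(0,1)$ there are $K\in\mathbb N$ and $\eta>0$ with the following property.
Let $H$ be an $n$-vertex graph with $\Delta(H)\le\Delta$, let $\lambda\ge0$, and put $g(S)=|S|-\lambda e_H(S)$.
Suppose that $g(S)\ge0$ for all $S$, and that at most $n/K$ connected sets $S$ satisfy $|S|\le K$ and $g(S)<1/2$.
Then $H$ has a $(2\Delta+2,\zeta)$-patch $D$ such that $|S|-\lambda e_{H-D}(S)\ge\eta|S|$ for all $S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $q=\max\{\pE(H),\log n/n\}$ in case $(a)$ and $q=\pE(H)$ in case $(b)$. Write $q=n^{-\lambda}$. As $H$ has an edge, $0\le\lambda\le2$.
Take $\zeta$ from Proposition~\ref{prop:main} with $k=2$ and $s=2\Delta+2$, and then $K,\eta$ from Lemma~\ref{lem:patch}.
By Lemma~\ref{lem:pE}$(ii)$ we have $g\ge0$, and only $O(\sqrt n)$ connected sets of size at most $K$ have $g(S)<1/2$.
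So Lemma~\ref{lem:patch} gives a patch satisfying \ref{P2}. Since $\pE(H-D)\le\pE(H)$, \ref{P1} holds too, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper} and Corollary~\ref{cor:factor}]
Let $q=n^{-\lambda}$ be the largest of $\pE(H)$, $n^{-1/m(H)+\eta}$ and, in case $(a)$, $n^{1-k}\log n$. We may assume that $q\le1$.
Since $m(H)\ge1/k$, we have $\lambda e_H(S)\le(1-\eta m(H))|S|\le(1-\eta/k)|S|$.
The theorem follows from Proposition~\ref{prop:main} with the empty patch.

If $H$ is an $F$-factor, then $m(H)=m(F)<m_1(F)=m_1(H)$.
The corollary follows from the theorem with $\eta=1/m(F)-1/m_1(F)$ and Lemma~\ref{lem:pE}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Choose $\zeta$ as in the proof of Theorem~\ref{thm:graph}. Take $K,\eta_1$ from Lemma~\ref{lem:patch}, and let $M=\max\{K,\lceil2/\eta_1\rceil\}$.
With $\lambda=1/d$ we have $g\ge0$, and $g(S)\ge1$ for $1\le|S|\le K$. Let $D$ be the resulting patch and put $H_1=H-D$.
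For $|S|>M$,
\[
e_{H_1}(S)\le d(1-\eta_1)|S|\le d(1-\eta_1/2)(|S|-1).
\]
For $2\le|S|\le M$, the ratio $e_{H_1}(S)/(|S|-1)$ takes one of boundedly many values, all less than $d$.
Hence $m_1(H_1)\le d'$ for some $d'\in(1,d)$ depending only on $\Delta,d,\eps$.

Fix $\lambda'$ with $1/d<\lambda'<1/d'$ and let $q=n^{-\lambda'}\ge\log n/n$.
Then \ref{P1} holds by Lemma~\ref{lem:pE}$(i)$, and \ref{P2} holds with $1-\lambda'd'$ in place of $\eta$.
Proposition~\ref{prop:main} gives the theorem for any $\eta<\lambda'-1/d$.
\end{proof}

\subsection{Finding a patch}
We orient $H$ fractionally and then cut every long directed path of a spanning forest.

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
Let $K=\lceil6/\zeta\rceil$, $\tau=1/(2K(\Delta+1))$ and $\eta=\tau(\Delta+1)^{-K}$.
Since $g\ge0$, the max-flow min-cut theorem gives weights $w(v,u)\ge0$ on ordered pairs of adjacent vertices such that
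\[
w(v,u)+w(u,v)=\lambda\qquad\text{and}\qquad\sigma(v):=1-\sum_{u\in N(v)}w(v,u)\ge0.
\]
For every subgraph $D$ and every set $S$,
\begin{equation}\label{eq:leak}
|S|-\lambda e_{H-D}(S)=\sum_{v\in S}\Big(\sigma(v)+\sum_{\substack{u\in N(v):\\ u\notin S\text{ or }uv\in E(D)}}w(v,u)\Big).
\end{equation}

Call $v$ \emph{slack} if $\sigma(v)\ge\tau$. Draw an arc $v\to u$ whenever $v$ is not slack and $w(v,u)\ge\tau$.
Every vertex that is not slack has an outgoing arc, since $(1-\tau)/\Delta\ge\tau$.
A \emph{sink} is a strong component of this digraph that no arc leaves. Every slack vertex is a sink on its own.
Any other sink $T$ with $|T|\le K$ is connected, and \eqref{eq:leak} gives $g(T)<K(\Delta+1)\tau=1/2$.
At most $n/K$ sinks are larger than $K$. So there are at most $2n/K$ sinks other than slack vertices.

Choose a root in each sink. Let $h(v)$ be the length of a shortest directed path from $v$ to a root.
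If $v$ is not a root, choose an arc $v\to\pi(v)$ with $h(\pi(v))=h(v)-1$.
The edges $v\pi(v)$ form a spanning forest with one root in each tree, and each sink lies in the tree of its root.
Choose a residue $j$ such that at most $n/K$ non-roots have $h(v)\equiv j\pmod K$, and call these non-roots \emph{marked}.
Let $D$ consist of the edges $v\pi(v)$ with $v$ marked, together with one edge $rr'$, where $r\to r'$, for each root $r$ that is not slack.

The edges of the first kind form disjoint stars. Each tree receives at most one edge $rr'$ of the second kind, with both ends in that tree.
A root can only be the centre of its star, so $rr'$ creates no cycle.
Thus $D$ is a forest with at most $3n/K$ edges whose components have at most $2\Delta+2$ vertices. It is therefore a $(2\Delta+2,\zeta)$-patch.

Finally, let $v\in S$. Follow $v,\pi(v),\pi^2(v),\dots$ until reaching a root, a marked vertex, or a vertex whose successor is outside $S$.
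This takes fewer than $K$ steps, and it ends at a vertex of $S$ that contributes at least $\tau$ to \eqref{eq:leak}.
Each vertex is reached from at most $(\Delta+1)^K$ starting points. So \eqref{eq:leak} is at least $\eta|S|$.
\end{proof}

\section{Embedding small components in a random $k$-graph}\label{sec:blocks}

The next lemma embeds an almost spanning union of small components in a well spread way.
It also meets constraints that may link different components. Later, these constraints will say that certain edges lie in $G$.

\begin{lemma}\label{lem:blocks}
For all $k,s$ and $\beta>0$ there is $\zeta'>0$ such that, for all $\gamma\in(0,1/10)$, $\eta>0$, $M$ and $K_0$, there are $C_1,K_1\ge1$ with the following property.
Let $0<q\le1/C_1$ and let $V_0\subseteq V$ have size $\lfloor n/2\rfloor$.
Let $R$ be a $k$-graph on $n-\lceil\gamma n\rceil$ vertices whose components, called \emph{blocks}, have at most $M$ vertices each. For a block $B$ put
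\[
\Phi(B)=\min\{n^{|S|}q^{e_R(S)}:\emptyset\ne S\subseteq B\}\le n.
\]
Suppose that $\Phi(B)\ge n^\eta$ for every block, and that for every $t>0$ at most $K_0t$ blocks have $\Phi(B)\le t$.
Let $\mathcal Q$ be a family of disjoint subsets of $V(R)$, called \emph{demands}, each of size at most $s$, whose union $Z$ has size at most $\zeta'n$.
For each $Q\in\mathcal Q$ let $\mathcal D_Q$ be a family of at least $\beta n^{|Q|}$ injections $Q\to V\setminus V_0$.

Then there is a union $Y$ of blocks with $|Y|\ge n/5$ such that w.h.p.\ $G_1=G^{(k)}(n,C_1q)$ admits a random embedding $\phi\colon R\to G_1$ satisfying the following.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Always, $\phi|_Q\in\mathcal D_Q$ for all $Q\in\mathcal Q$, and $\phi(Y\setminus Z)\subseteq V_0$.\label{B1}
\item If $x_1,\dots,x_t$ lie in distinct blocks $B_1,\dots,B_t$ and $y_1,\dots,y_t\in V$, then\label{B2}
\[
\PP\big(\phi(x_i)=y_i\text{ for all }i\big)\le\prod_{i=1}^t\frac{K_1}{\Phi(B_i)}.
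\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta'=2^{-s}\beta$, $\zeta'=\beta'/8$, $L=\lceil1/\gamma\rceil$ and $c_0=\min\{\beta'/(12L),\gamma/13\}$.
Let $c$ be a constant for which Lemma~\ref{lem:copies} holds for all $F$ on at most $M$ vertices, with $c_0^M$ in place of $\beta$.
Choose $1/C_1\ll\delta\ll c,c_0,1/M,1/K_0$.

\medskip\noindent\textbf{The order.}
Call a block \emph{rare} if $\Phi(B)<\delta n$, and \emph{common} otherwise. The rare blocks cover at most $MK_0\delta n$ vertices.
Split the common blocks into groups $1,\dots,L$ so that each group has at most $(1-\gamma)n/L+o(n)$ vertices, of which at most $\zeta'n/L+o(n)$ lie in $Z$. A random split does this.
List the rare blocks first, in increasing order of $\Phi$, and then the groups $1,\dots,L$ in turn.
Order $V(R)$ block by block in this way. Let $Y$ be the longest initial union of blocks with at most $n/4$ vertices.

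\medskip\noindent\textbf{Good maps.}
As in~\cite[Section 5]{HIWZ}, call a map on the first $i$ vertices of a demand $Q$ \emph{good} if it has at least $2^{-i}\beta n^{|Q|-i}$ extensions in $\mathcal D_Q$.
The empty map is good, and a good map on all of $Q$ belongs to $\mathcal D_Q$.
If $i<|Q|$, then by averaging, at least $2^{-i-1}\beta n\ge\beta'n$ images of the next vertex keep a good map good.
There are only polynomially many good maps. So a random partition of $V\setminus V_0$ gives sets $V_1,\dots,V_L$, each of size $n/(2L)+o(n)$, such that for every good map with $i<|Q|$, each $V_j$ contains at least $\beta'n/(2L)$ of these images.
Order $V$ by listing $V_0,V_1,\dots,V_L$ in turn.

\medskip\noindent\textbf{The process.}
We embed the blocks in order, keeping the map on every demand good.
A \emph{candidate} for the current block $B$ is an injection $B\to V$ that keeps all these maps good and obeys the following rule.
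\begin{itemize}
\item If $B$ is rare, then $B\cap Z$ goes into $V_1$ and $B\setminus Z$ goes into $V_0$.
\item If $B$ is in group $j$, then $B\cap Z$ goes to unused vertices of $V_j$, and $B\setminus Z$ goes into the set of the first $\lfloor\gamma n/4\rfloor$ unused vertices of $V$.
\end{itemize}
Put $K_1=M/c_0$. We show below that w.h.p., in every state the process can reach, there are at least $\Phi(B)/K_1$ candidates that embed $R[B]$ in $G_1$, avoid all used vertices, and have pairwise disjoint images.
The process chooses one of them uniformly at random.
Given the past, each event $\phi(x)=y$ with $x\in B$ then has probability at most $K_1/\Phi(B)$. This gives \ref{B2}.
While $Y$ is being embedded, $V_0$ has more than $\gamma n/4$ unused vertices. This gives \ref{B1}.

\medskip\noindent\textbf{Rare blocks.}
A rare block $B$ has an edge, and it has at least $(c_0n)^{|B|}$ candidates.
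The family of candidates depends only on $B$ and the current maps on the at most $M$ demands that meet $B$. So there are polynomially many such families.
Apply Lemma~\ref{lem:copies}$(ii)$ with $\Psi=C_1\Phi(B)\ge n^\eta$, and take a union bound.
W.h.p.\ each family contains at least
\[
c\min\{C_1\Phi(B),n\}\ge(MK_0+1)\Phi(B)
\]
disjoint embeddings.
Every earlier block $B'$ has $\Phi(B')\le\Phi(B)$, so at most $MK_0\Phi(B)$ vertices have been used.
Hence at least $\Phi(B)$ of these embeddings avoid the used vertices.

\medskip\noindent\textbf{Common blocks.}
Up to the end of group $j$, at most $j(1-\gamma)n/L+MK_0\delta n+o(n)$ vertices are used. For $1\le j\le L$,
\[
\frac12+\frac{j-1}{2L}-\frac{j(1-\gamma)}L\ \ge\ \gamma-\frac1{2L}\ \ge\ \frac\gamma2 .
\]
So, during group $j$, the first $\lfloor\gamma n/4\rfloor$ unused vertices lie in $V_0\cup\dots\cup V_{j-1}$.
Until group $j$ ends, $V_j$ is therefore used only by vertices of $Z$ from group $j$ or from rare blocks. There are at most $2\zeta'n/L=\beta'n/(4L)$ of these.
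Thus each successive vertex of $B$ has at least $3c_0n-M$ possible images.
In particular, for every $U\subseteq V$ with $|U|\le c_0n$, at least $(c_0n)^{|B|}$ candidates avoid $U$.

This family of candidates is determined by $B$, $U$, the set of used vertices, and the maps on at most $M$ demands. So there are $4^nn^{O(1)}$ such families.
By Lemma~\ref{lem:copies}$(i)$ with $\Psi=C_1\delta n$, each contains an embedding with probability at least $1-5^{-n}$. (If $B$ is a single vertex, every candidate is an embedding.)
So w.h.p.\ all of them do. We may then choose $c_0n/M\ge\Phi(B)/K_1$ disjoint embeddings greedily.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

\subsection{Setup}
Put $\eps'=\eps/(k2^{k+1})$ and choose
\[
\gamma\ll\zeta\ll\beta\ll\eps',1/k,1/\Delta,1/s.
\]
We require in particular that $2\zeta\le\zeta'$, where $\zeta'$ is given by Lemma~\ref{lem:blocks} for $\beta$ and demands of size at most $\max\{s,k\Delta\}$.
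Now let $\eta\in(0,1)$ be given and put $M=\lceil4/\eta\rceil$.
Take $K_0$ from Lemma~\ref{lem:pE}$(ii)$ and $C_1,K_1$ from Lemma~\ref{lem:blocks}. Let $C$ be large in terms of all these constants, and assume, as we may, that $Cq\le1$.
Implicit constants below may depend on all of them.

A random choice gives a set $V_0\subseteq V$ of size $\lfloor n/2\rfloor$ such that $G[V\setminus V_0]$ has at least $\eps'n^k$ edges.
In case $(b)$ we may also ensure that every $v\in V$ lies in at least $\eps'n^{k-1}$ edges whose other vertices are all in $V_0$, and in at least as many whose other vertices are all outside $V_0$.
To \emph{demand} a $k$-partite subgraph $Q\subseteq H$ with $v_Q\le\max\{s,k\}$ means to take $V(Q)$ as a demand, with the family of all embeddings of $Q$ in $G[V\setminus V_0]$. By Lemma~\ref{lem:sat}, this family has at least $\beta n^{v_Q}$ members.

Every subgraph $R$ of $H_1$ with components of order at most $M$ satisfies the two conditions on $\Phi$ in Lemma~\ref{lem:blocks}.
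The first follows from \ref{P2}.
The second follows from \ref{P1} and Lemma~\ref{lem:pE}$(ii)$, since the minimum defining $\Phi(B)$ is attained by a connected set.

Next we round $\lambda$. Put $\kappa=1/(20\Delta M^2)$.
If $\lambda$ is within $\kappa/(\Delta M)$ of a fraction with denominator at most $\Delta M$, let $\mu$ be that fraction and put $\theta=1/(\Delta M)$.
Otherwise put $\mu=\lambda$ and $\theta=\kappa/(\Delta M)$.
Let $\omega=\kappa\theta$. In both cases $\mu\ge0$ and $|\lambda-\mu|\le\omega$, and for integers $i,j$ with $|j|\le\Delta M$, either $i=\mu j$ or $|i-\mu j|\ge\theta$.

Consequently, for any spanning subgraph $H'$ of $H_1$, the function $f(S)=|S|-\mu e_{H'}(S)$ has the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $f(S)\ge\eta|S|/2\ge2|S|/M$ for all $S$. In particular, $f(S)\le1$ implies $|S|\le M$.\label{F1}
\item If $|S|,|T|\le M$ and $f(S)\ne f(T)$, then $|f(S)-f(T)|\ge\theta$.\label{F2}
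\item For every $a$, there are $O(n^{a+\omega\Delta M})$ connected sets $S$ of $H'$ with $|S|\le M$ and $f(S)\le a$.\label{F3}
\end{enumerate}
Here \ref{F1} follows from \ref{P2}, and \ref{F3} follows from \ref{P1} and Lemma~\ref{lem:pE}$(ii)$.
Note that $\omega\Delta M=\theta/(20M)$.
Write $f_1$ for this function when $H'=H_1$.

\subsection{The case $\mu\ne k-1$}
In this case we use only the density of $G$.
We first free a linear number of vertices from all dense subgraphs. They will be mapped onto whatever is left unused by Lemma~\ref{lem:blocks}.

\begin{claim}\label{cl:free}
There are a set $X$ of $\lceil\gamma n\rceil$ vertices and a matching $E_1\subseteq E(H_1)$ with $|E_1|\le\Delta|X|$ such that $X$, $V(E_1)$ and $V(D)$ are pairwise disjoint and the following holds.
For $H_2=H_1-E_1$, every set $S$ that meets $X$ and has $|S|\ge2$ satisfies $|S|-\mu e_{H_2}(S)>1$.
\end{claim}

\begin{proof}
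Call $x$ \emph{clean} if $f_1(S)\ge1$ for all $S\ni x$.
By \ref{F1} and \ref{F2}, any other vertex lies in a connected set $S$ with $|S|\le M$ and $f_1(S)\le1-\theta$.
By \ref{F3}, all but $o(n)$ vertices are therefore clean.

Call $S$ \emph{tight} if $|S|\ge2$ and $f_1(S)=1$. A \emph{petal} of a clean vertex $x$ is a minimal tight set containing $x$.
Petals are connected, by \ref{F1} and the cleanness of $x$.
If two tight sets $S,S'$ contain a common clean vertex, then \eqref{eq:sub} gives $f_1(S\cap S')=1$.
Hence distinct petals of $x$ meet only in $x$. As each contains an edge through $x$, there are at most $\Delta$ of them.

A petal $S$ of $x$ is a \emph{cone with apex $x$} if every edge of $H_1[S]$ contains $x$.
Suppose that two cones $S,S'$ share an edge. Then $S\cap S'$ is tight and contains an apex of each, so $S=S'$ by minimality.
Thus distinct cones are edge-disjoint.
A single edge is not tight, because $\mu\ne k-1$. So a cone $S$ has at least two edges. It therefore has at most $k-1$ apexes, and $\mu e_{H_1}(S)=|S|-1\ge k$.
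Since $\mu e_{H_1}\le n$ by \ref{F1}, there are at most $n/k$ cones and at most $(k-1)n/k$ apexes.

Hence at least $n/(2k)$ clean vertices are not apexes and have distance at least $3$ in $H$ from $V(D)$.
Among them choose a set $X$ of $\lceil\gamma n\rceil$ vertices with pairwise distances at least $5$.
Let $x\in X$ and let $S$ be a petal of $x$. Since $S$ is connected and is not a cone with apex $x$, some edge of $H_1[S]$ avoids $x$ and meets $N(x)$.
Let $E_1$ consist of one such edge for each pair $(x,S)$.
The edges chosen for $x$ are pairwise disjoint and lie within distance $2$ of $x$. So $E_1$ is a matching that avoids $X$ and $V(D)$.

Finally, let $S$ contain some $x\in X$, with $|S|\ge2$. Then $f_1(S)\ge1$.
If equality holds, then $\mu>0$ and $S$ contains a petal of $x$, and hence an edge of $E_1$.
\end{proof}

From now on, $e(S)=e_{H_2}(S)$ and $f(S)=|S|-\mu e(S)$. For non-empty $S$ put
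\[
b(S)=\min\{f(T):T\cap S\ne\emptyset\}\le1,
\]
and write $b(x)$ for $b(\{x\})$. Thus $b(S)=\min_{x\in S}b(x)$.
By \ref{F1}, $b(x)$ is attained by a connected set of size at most $M$ that contains $x$.
So $b$ takes boundedly many values, and \ref{F3} gives
\begin{equation}\label{eq:sumb}
\sum_{x\in V(H)}n^{-b(x)}=O(n^{\omega\Delta M}).
\end{equation}

Call a non-empty set $S$ \emph{critical} if $f(S)=b(S)$. By \ref{F1}, critical sets are connected and have size at most $M$.
If two critical sets $S,T$ intersect, then $f(S)=f(T)=b(S\cup T)\le f(S\cap T)$. By \eqref{eq:sub}, $S\cup T$ is then critical.
So the maximal critical sets are pairwise disjoint.
Together with the remaining single vertices they partition $V(H)$, and we call the parts \emph{blocks}.

By Claim~\ref{cl:free}, every vertex of $X$ is a block on its own.
The function $b(x)$ is constant on each block. Also, every block $B$ satisfies
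\begin{equation}\label{eq:inblock}
f(S)\ge f(B)\qquad\text{for all non-empty }S\subseteq B.
\end{equation}
A union $U$ of two or more blocks is not critical. Using \ref{F2} if $|U|\le M$, and \ref{F1} if $|U|>M$, we obtain
\begin{equation}\label{eq:gain}
f(U)\ge b(U)+\theta|U|/M.
\end{equation}

Let $R$ be the disjoint union of the $k$-graphs $H_2[B]$ over all blocks $B$ outside $X$. Let $J$ be the set of edges of $H_2$ that lie in no block.
Apply Lemma~\ref{lem:blocks} to $R$, demanding each component of $D$ and each edge of $E_1$. These demands cover at most $2\zeta n$ vertices.
Extend the resulting random embedding $\phi$ by a uniformly random bijection from $X$ to the unused vertices.
Then $\phi\colon V(H)\to V$ is a bijection that maps every edge of $H$ outside $J$ into $G\cup G_1$.
Property \ref{B2} now holds for all blocks, with $K_2=\max\{K_1,\ee/\gamma\}$ in place of $K_1$ and with $\Phi(\{x\})=n$ for $x\in X$.
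By \eqref{eq:inblock},
\begin{equation}\label{eq:Phi}
\Phi(B)\ge n^{f(B)-\omega\Delta|B|}.
\end{equation}

Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent if they lie in a common copy in $G_1$ of some $H_2[B]$, where $B$ is a block.

\begin{claim}\label{cl:Gamma}
W.h.p.\ $\Delta(\Gamma)+1\le n^{3\omega\Delta M}$.
\end{claim}

\begin{proof}
Fix a block $B$ and a vertex $y\in V$. Let $\xi$ count the embeddings of $H_2[B]$ in $G_1$ whose image contains $y$.
To bound $\EE\xi^r$ for fixed $r$, choose $r$ embeddings in turn.
Each maps some non-empty set $S\subseteq B$ into the union of $\{y\}$ and the earlier images, in one of $O(1)$ ways, and maps $B\setminus S$ outside this union.
It needs at least $e(B)-e(S)$ new edges. By \eqref{eq:inblock}, it contributes a factor
\[
O\big(n^{|B|-|S|}q^{e(B)-e(S)}\big)=O\big(n^{f(B)-f(S)+\omega\Delta M}\big)=O(n^{\omega\Delta M}).
\]
Take $r=\lceil2/(\omega\Delta M)\rceil$. Markov's inequality gives $\PP(\xi>n^{2\omega\Delta M})=O(n^{-2})$.
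The claim follows by a union bound over $y$ and the boundedly many isomorphism types of blocks.
\end{proof}

Fix an outcome of $G_1$ for which $\phi$ exists and Claim~\ref{cl:Gamma} holds.

\begin{claim}\label{cl:spread}
The random edge set $\phi(J)$ is $qn^{-\theta/(2\Delta M)}$-spread.
\end{claim}

\begin{proof}
Let $A$ be a non-empty set of $k$-subsets of $V$, with union $W$. We may assume that $A$ has maximum degree at most $\Delta$, so $|A|\le\Delta|W|$.
If $A\subseteq\phi(J)$, then $\psi=\phi^{-1}|_W$ is an injection that maps $A$ into $J$.
It defines a partition $\mathcal P$ of $W$, in which two vertices share a class when their images under $\psi$ share a block.
Each class is a clique of $\Gamma$. So there are at most $n^{3\omega\Delta M|W|}$ possible partitions.

Fix $\mathcal P$. Let $W_1,\dots,W_c$ be the components of the hypergraph on $W$ whose edges are the members of $A$ and the classes of $\mathcal P$. Let $A_i$ be the set of members of $A$ inside $W_i$.
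Consider an injection $\psi$ that maps $A$ into $J$ and defines $\mathcal P$. Let $U_i$ be the union of the blocks that meet $\psi(W_i)$.
The sets $U_i$ are disjoint. Each consists of at least two blocks, because no edge of $J$ lies in a block.
By \ref{B2},
\[
\PP(\phi\circ\psi=\mathrm{id}_W)\le\prod_{i=1}^c\ \prod_{B\subseteq U_i}\frac{K_2}{\Phi(B)}.
\]
The set $U_i$ spans at least $|A_i|$ edges of $J$. So \eqref{eq:gain} gives
\[
\sum_{B\subseteq U_i}f(B)\ge f(U_i)+\mu|A_i|\ge b(U_i)+\theta|U_i|/M+\mu|A_i|.
\]
We also have $n^{-\mu|A_i|}\le q^{|A_i|}n^{\omega\Delta|U_i|}$ and $|U_i|\ge|W_i|$. Together with \eqref{eq:Phi}, this yields
\begin{equation}\label{eq:factor}
\prod_{B\subseteq U_i}\frac{K_2}{\Phi(B)}\le q^{|A_i|}\,n^{-b(U_i)}\big(K_2n^{-\theta/M+2\omega\Delta}\big)^{|W_i|}.
\end{equation}

We now sum over the choices of $\psi|_{W_i}$.
Since $b$ is constant on blocks, $b(U_i)=b(\psi(y))$ for some $y\in W_i$.
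Given $y$ and $\psi(y)$, there are at most $(k\Delta+M)^{|W_i|}$ choices for $\psi|_{W_i}$. Indeed, $W_i$ can be ordered, starting from $y$, so that each later vertex shares a member of $A$ or a class of $\mathcal P$ with an earlier one.
By \eqref{eq:sumb}, the sum of $n^{-b(U_i)}$ over all choices of $\psi|_{W_i}$ is therefore at most
\[
|W_i|(k\Delta+M)^{|W_i|}\cdot O(n^{\omega\Delta M})\le\big(O(n^{\omega\Delta M})\big)^{|W_i|}.
\]
Combine this with \eqref{eq:factor}, multiply over $i$, and sum over $\mathcal P$. Since $6\omega\Delta M=3\theta/(10M)$, we obtain
\[
\PP(A\subseteq\phi(J))\le q^{|A|}\big(O(n^{-\theta/M+6\omega\Delta M})\big)^{|W|}\le q^{|A|}n^{-\theta|W|/(2M)}\le\big(qn^{-\theta/(2\Delta M)}\big)^{|A|}.\qedhere
\]
\end{proof}

Let $G_2$ be a copy of $G^{(k)}(n,q)$ independent of $G_1$.
By Claim~\ref{cl:spread} and Theorem~\ref{thm:FKNP} with $\ell=\Delta n$, w.h.p.\ $G_2$ contains $\phi(J)$ for some possible value of $\phi$.
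This $\phi$ embeds $H$ in $G\cup G_1\cup G_2$.
Since $G_1\cup G_2$ can be coupled to lie inside $G^{(k)}(n,Cq)$, this case is complete.

\subsection{The case $\mu=k-1$}
A connected $k$-graph $F$ has $v_F\le(k-1)e_F+1$. The values of $f_1$ on non-empty sets are now positive integers.
It follows that every connected subgraph $F$ of $H_1$ has $v_F=(k-1)e_F+1$.
In particular, two edges of $H_1$ share at most one vertex. By \ref{F1}, every component of $H_1$ has at most $M$ vertices.

\medskip\noindent\textbf{Under assumption $(a)$.}
Let $X$ be any set of $\lceil\gamma n\rceil$ vertices outside $V(D)$.
Apply Lemma~\ref{lem:blocks} to the edgeless $k$-graph on $V(H)\setminus X$, demanding the components of $D$. Extend $\phi$ to $X$ at random as before.
Then $\phi(D)\subseteq G$, and $\phi$ takes any $t$ prescribed values with probability at most $(K_2/n)^t$, where $K_2=\max\{K_1,\ee/\gamma\}$.

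Consider a set $A$ of $k$-sets that covers $v$ vertices and has $c$ components.
It has at most $n^c(k\Delta)^v$ embeddings in $H_1$, and none unless $v-c=(k-1)|A|$. Hence
\[
\PP\big(A\subseteq\phi(E(H_1))\big)\le\big((k\Delta K_2)^kn^{1-k}\big)^{|A|}.
\]
Since $Cq\ge Cn^{1-k}\log n$, Theorem~\ref{thm:FKNP} completes this case.

\medskip\noindent\textbf{Under assumption $(b)$.}
Here we embed all but a few vertices and insert the rest by switching, as in~\cite{BMPP}. Neighbourhoods and distances are taken in $H$.
Choose a set $X$ of $\lceil\gamma n\rceil$ vertices with pairwise distances at least $3$, each at distance at least $2$ from $V(D)$.

For $x\notin V(D)$ and an injection $\psi\colon N(x)\to V$, call $v\in V$ a \emph{centre} of $\psi$ if $\psi(e\setminus\{x\})\cup\{v\}\in E(G)$ for every edge $e$ of $H$ through $x$.
Suppose that $x$ has degree $r$. The $r$ sets $e\setminus\{x\}$ are disjoint. So, by the choice of $V_0$, every $v\in V$ is a centre of at least $(\eps'/2)^rn^{|N(x)|}$ injections into $V_0$, and of at least as many into $V\setminus V_0$.
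By double counting, at least $\beta n^{|N(x)|}$ injections $N(x)\to V\setminus V_0$ have at least $\beta n$ centres in $V_0$.

Apply Lemma~\ref{lem:blocks} to $R=H_1[V(H)\setminus X]$. Demand the components of $D$. Also take each non-empty $N(x)$ with $x\in X$ as a demand, with the family of injections just described.
The demands are disjoint, and their union $Z$ has size at most $2\zeta n$.
W.h.p.\ we obtain an embedding $\phi\colon R\to G_1$ satisfying \ref{B1}, and we fix one.

Choose greedily a set $I\subseteq Y$ of at least $n/(10(k\Delta)^2)$ vertices such that the sets $N[w]$, $w\in I$, are pairwise disjoint and avoid $X\cup Z$.
Each $N[w]$ lies in one block, so $\phi(N[w])\subseteq V_0$.
Let $\sigma$ be a uniformly random permutation of $V$ that fixes every vertex outside $V_0$, chosen independently of $G_1$.
Then $\sigma G_1$ has the same distribution as $G_1$. The map $\phi'=\sigma\circ\phi$ embeds $R$ in $\sigma G_1$ and agrees with $\phi$ on $Z$.

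For $x\in X$ and $v\in V$, say that $w\in I$ \emph{serves} $(x,v)$ if $\phi'(w)$ is a centre of $\phi'|_{N(x)}$ and $v$ is a centre of $\phi'|_{N(w)}$.
The map $\phi'|_{N[w]}$ is a uniformly random injection into $V_0$. So $w$ serves $(x,v)$ with probability at least $\beta(\eps'/2)^\Delta/2\ge\beta^2$.
Composing $\sigma$ with a transposition changes the number of vertices serving $(x,v)$ by at most $2$.
By Azuma's inequality for random permutations and a union bound, w.h.p.\ every pair is served by at least $\beta^2|I|/2\ge|X|$ vertices.

Let $x\mapsto v_x$ be a bijection from $X$ to $V\setminus\phi'(V(R))$. Choose distinct vertices $w_x\in I$ such that $w_x$ serves $(x,v_x)$.
Modify $\phi'$ by sending $x$ to $\phi'(w_x)$ and $w_x$ to $v_x$, for every $x\in X$.
No edge of $H$ contains two of the vertices $x,w_x$ with $x\in X$. The edges containing one of them are now mapped into $G$.
All other edges keep their images in $G\cup\sigma G_1$.
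This embeds $H$ and completes the proof of Proposition~\ref{prop:main}.\qed

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{thm:graph}$(a)$ needs a bound on the degree.
Let $r=\lceil\log n\rceil$, suppose that $r+1$ divides $n$, and let $H$ consist of $t=n/(r+1)$ disjoint stars with $r$ edges each.
A subgraph with $c$ components, $j$ edges and no isolated vertices has $c+j$ vertices and at most $2^cc!\,r^j$ automorphisms. Hence $\pE(H)=O(r/n)$.
Let $G$ be a clique on $\lfloor n/2\rfloor$ vertices together with isolated vertices, and let $p=r\log r/(4n)$.
In a copy of $H$, the $t$ centres must dominate the isolated vertices of $G$ using random edges.
The probability that some $t$-set does this is at most $\binom nt(1-r^{-1/2})^{n/3}=o(1)$.
Yet $p/\max\{\pE(H),\log n/n\}\to\infty$.

For $k\ge3$ our result falls short of the graph case. We expect the following, but have not proved it.

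\begin{conjecture}
Theorem~\ref{thm:hyper} holds without the term $n^{-1/m(H)+\eta}$.
\end{conjecture}

The obstacle is that Lemma~\ref{lem:patch} and Theorem~\ref{thm:poly} do not extend to $3$-graphs.
To see this, place a set of four vertices at each node of a complete $6$-ary tree of depth $h=\lfloor\log_6(n/5)\rfloor$.
Index the children of a node by its six pairs, and let each vertex of a child form an edge with the corresponding pair. Add isolated vertices to obtain an $n$-vertex $3$-graph $H$.
Then $\Delta(H)\le13$, and $e_H(S)\le|S|-2$ whenever $|S|\ge2$. So the conditions of Theorem~\ref{thm:poly} on $H$ hold with $d=1$.

Let $G$ be complete $3$-partite with balanced parts. In any copy of $H$, every node has a pair inside one part of $G$.
Following such pairs from the root gives $2h$ edges on $2h+2$ vertices, none of which can lie in $G$.
For $p=1/(10n)$, the random $3$-graph contains such a configuration with probability at most $n^{2h+2}p^{2h}=o(1)$.
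So no power of $n$ is saved, and a proof of the conjecture must handle these long configurations with random edges alone.

\end{document}
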